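\documentclass[aps,pre,preprint]{revtex4}
\usepackage{amsfonts,amsmath,amssymb}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title{\textbf{Exact Current Statistics of Uniformly Hyperbolic Quantum Ratchets}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The current of a fully chaotic quantum ratchet with $N=2\pi/\hbar$ states per unit cell has been predicted to be distributed over maximally uniform initial states as a Gaussian with variance $2D/N^2$, where $D$ is the chaotic-diffusion coefficient. We determine this distribution rigorously, at infinite time and averaged over all Bloch phases, for a class of deterministic and uniformly hyperbolic kicked Harper models. The force and velocity profiles of any smooth kicked Harper model can be uniformly approximated in this class. For large kick strength $K$ and a Fibonacci-like sequence of values of $N$, the limit law is the self-convolution of the distribution of the force. Its variance is $D/n^2$, with $n\simeq 1+\ln N/\ln K$, so that the typical current exceeds the prediction by a factor of order $N/n$. At fixed $K$, the variance lies between two negative powers of $\ln N$ along such a sequence, and suitable wave packets carry a current that stays finite as $\hbar\to0$. An upper bound for the whole class shows that a logarithmic decay of the variance is the slowest possible.
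\end{abstract}

\pacs{05.45.Mt, 05.45.Ac, 03.65.-w, 05.60.Gg}
\maketitle

\begin{center}
{\bf I. INTRODUCTION}
\end{center}

Directed transport under a force of zero mean is one of the clearest ways in which quantum and classical chaotic motion can differ. A classical Hamiltonian ratchet obeys a sum rule that forbids a current when a single ergodic component fills the phase space \cite{hr}. Its quantum version can nevertheless accelerate steadily \cite{gb}, and currents controlled by the initial state have been observed with condensates at quantum resonance \cite{exp}. How large can such a current be when $\hbar$ is small?

Dana \cite{dana} made this question statistical. He considered kicked Harper models (KHMs) at $\hbar=2\pi/N$ and took as initial states the Zak states \cite{zak}, which are uniform in phase space down to one Planck cell. He argued that their momentum currents $I$ form a zero-mean Gaussian with
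\begin{equation}
(\Delta I)^2\sim 2D/N^2 , \label{dana}
\end{equation}
where $D$ is the chaotic-diffusion coefficient. The argument treats $N$ classical orbits as independent and stops them at time $t\sim N$. It agrees with numerical results for KHMs with trigonometric potentials, and it gave the strongest effect known at the time; see also the review \cite{rev}. We know of no published proof of (\ref{dana}), nor of any other limit law for this current, in a deterministic chaotic system.

In this paper we prove such a law. The systems are generalized KHMs,
\begin{equation}
\hat H=KT(\hat p)+KV(\hat x)\sum_{t=-\infty}^{\infty}\delta(t'-t), \label{H}
\end{equation}
in which $T$ and $V$ are continuous, $2\pi$-periodic and piecewise parabolic. They are uniformly hyperbolic and exactly diffusive, so they satisfy the assumptions of full chaos and diffusion behind (\ref{dana}). We use the same initial states and the same average as Ref.~\cite{dana}. Let $f=-V'$, let $K$ be large, and let $N\simeq K^{n-1}$ be a generalized Fibonacci number of odd index $n$. Our main result, Theorem 1, is that in distribution
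\begin{equation}
I\simeq\frac{K}{2n}\,[f(\xi)+f(\xi')],\qquad (\Delta I)^2\simeq\frac{D}{n^2}, \label{main}
\end{equation}
with $\xi,\xi'$ independent and uniform on the circle. The law is not Gaussian, and $N$ in (\ref{dana}) is replaced by its logarithm. Theorem 2 shows that a logarithmic decay also occurs for a fixed Hamiltonian as $\hbar\to0$, and that some currents do not decay at all. Theorem 3 shows that the variance cannot decay more slowly than the inverse Ehrenfest time. These results do not decide whether (\ref{dana}) holds for the trigonometric KHMs themselves.

The starting point is the quantum cat map \cite{hb}, whose period is only of order $\ln N$ for special $N$ \cite{bdb}. Short periods have been used to construct half-scarred eigenstates \cite{fnd}, eigenbases that saturate the logarithmic rate of quantum ergodicity \cite{sch}, and other exceptional states \cite{recent}. Those works choose vectors within highly degenerate eigenspaces, at Bloch phases for which the quantum map is exactly periodic. Such phases have measure zero. For the remaining ones, the kinks of $T$ and $V$ diffract the wave function and the exact periodicity is lost. What is new here is the control of the infinite-time current at these generic phases, where no choice of eigenvectors is available. We show that the force, summed over one period of the cat map, is close to an exactly conserved operator.

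Section II defines the models and separates the cat map from the diffraction. Section III derives (\ref{main}). Section IV treats superpositions of a few momentum states, the classical limit at fixed $K$, and the upper bound. Section V gives conclusions, and the Appendix contains the remaining proofs.

\begin{center}
{\bf II. HYPERBOLIC RATCHETS AND MAXIMALLY UNIFORM STATES}
\end{center}

Let $N$ be odd and $\hbar=2\pi/N$. Let $K$ and $J$ be positive integers with $K/J$ even. Divide $[-\pi,\pi)$ into the $N$ intervals of length $\hbar$ centered at $\hbar m$, $|m|<N/2$. We call a $2\pi$-periodic function $f$ \emph{admissible} if it has zero mean and, on the $m$th interval,
\begin{equation}
f(x)=x+2\pi\nu_m/J,\qquad \nu_m\in\Z . \label{adm}
\end{equation}
We assume that both $f=-V'$ and $g=T'$ are admissible. Unless stated otherwise, constants $C$ and symbols $O(\cdot)$ depend only on a bound for the maximum and the total variation of $f$ and $g$ over a period.

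The simplest example is the sawtooth, $J=1$ and $\nu_m=0$, which is admissible for every odd $N$. More generally, let $f_0$ be any periodic Lipschitz function of zero mean, and let $J\le N$. We show in the Appendix that there is an admissible $f$ with $\max|f-f_0|=O(1/J)$ and with variation bounded independently of $J$ and $N$. The profiles $-V'(x)$ and $-(L/K)\sin p$ of the KHMs in Ref.~\cite{dana} can thus be approximated to any accuracy.

The classical map is $p_{t+1}=p_t+Kf(x_t)$, $x_{t+1}=x_t+Kg(p_{t+1})$. Since $Kf(x)\equiv Kg(x)\equiv Kx$ modulo $2\pi$, it acts on the torus as a hyperbolic automorphism. One has $x_t\equiv q_{2t+1}x_0+q_{2t}p_0$, where
\begin{equation}
q_0=0,\qquad q_1=1,\qquad q_{j+1}=Kq_j+q_{j-1}.
\end{equation}
The $q_j$ grow as $e^{\lambda j/2}$, with $\lambda=2\ln[(K+\sqrt{K^2+4})/2]$ the Lyapunov exponent. Integration over $p_0$ shows that all force correlations vanish, as for the integer sawtooth map \cite{cm}. Hence $\langle(p_t-p_0)^2\rangle=2Dt$ exactly, with
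\begin{equation}
D=K^2\langle f^2\rangle/2 .
\end{equation}
We shall use the standard identities $q_{-j}=\pm q_j$, $q_iq_{j-1}-q_{i-1}q_j=\pm q_{i-j}$, $q_{j+1}q_{j-1}-q_j^2=(-1)^j$ and $\gcd(q_i,q_j)=q_{\gcd(i,j)}$. Also, $q_j\equiv1$ (mod $K$) for odd $j$ and $q_j\equiv0$ (mod $K$) for even $j$.

The maximally uniform states of Ref.~\cite{dana} are
\begin{equation}
\psi_{\mathbf w}(x)\propto\sum_{s\in\Z}e^{isw_2}\,\delta(x-w_1-s\hbar),
\end{equation}
with $\mathbf w$ uniformly distributed in the Planck cell $|w_1|\le\hbar/2$, $|w_2|\le\pi$. Write $w_1=\hbar\theta_1$ and $w_2=\hbar(l+\theta_2)$, with $l\in\Z_N$ and $|\theta_i|\le1/2$. The Bloch phases $\theta=(\theta_1,\theta_2)$ are conserved. At fixed $\theta$, the $N$ states $\psi_{\mathbf w}\equiv|l\rangle$ form an orthonormal basis in which $p\equiv\hbar(l+\theta_2)$. A second basis $|m\rangle$, in which $x\equiv\hbar(m+\theta_1)$, is given by $\langle m|l\rangle=N^{-1/2}e^{i\hbar ml}$. The average over $\mathbf w$ is the average over $\theta$ and $l$. From now on all operators are $N\times N$ matrices at fixed $\theta$. We write $\|\cdot\|$ for the operator norm and $\|A\|_2^2=N^{-1}\tr A^\dagger A$.

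Let $U$ be the one-period evolution operator and define
\[
\cP A=\lim_{t\to\infty}\frac1t\sum_{s=0}^{t-1}U^{-s}AU^s .
\]
This is the orthogonal projection onto the operators commuting with $U$, and it contracts both norms. Put $F(m)=f(\hbar m)$ and $G(l)=g(\hbar l)$; both have zero mean on $\Z_N$. Each kick adds $Kf(\hat x)$ to the momentum, so the current operator and the current are
\begin{equation}
\hat I=K\,\cP F(\hat m)+K\hbar\theta_1,\qquad I(\mathbf w)=\langle l|\hat I|l\rangle . \label{I}
\end{equation}
In particular $\langle I\rangle=0$ and $(\Delta I)^2=\langle I^2\rangle$. The eigenvalues of $\hat I$ are the band velocities. We denote their mean square, the $\theta$-average of $\|\hat I\|_2^2$, by $(\Delta v)^2$. Clearly $\Delta I\le\Delta v$.

We next factorize $U$. At $x=\hbar(m+\theta_1)$, integration of (\ref{adm}) gives
\[
-\frac{KV(x)}{\hbar}=\frac{K\hbar}{2}(m+\theta_1)^2+\frac{2\pi K}{J}\Big[\sum_{m'<m}\nu_{m'}+\big(\theta_1+\tfrac12\big)\nu_m\Big]+\text{const}.
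\]
As $K/J$ is even, this equals $K\hbar m^2/2+K\theta_1F(m)$ modulo $2\pi$, up to a constant. The kinetic term is treated in the same way. Now write
\[
K\theta_i=k_i+\vartheta_i,\qquad k_i\in J\Z,\qquad |\vartheta_i|\le J/2 .
\]
Then $e^{ik_1F(m)}=e^{i\hbar k_1m}$, and likewise for $G$. Dropping an overall phase,
\begin{equation}
U=e^{-i\vartheta_2G(\hat l)}\,U_0\,e^{i\vartheta_1F(\hat m)},\qquad
U_0=e^{-i\hbar(K\hat l^2/2+k_2\hat l)}\,e^{i\hbar(K\hat m^2/2+k_1\hat m)} . \label{U}
\end{equation}
Here $U_0$ is a quantum cat map, and the two outer factors describe the diffraction. They are not close to the identity for typical $\theta$.

To an affine form $z=am+bl+c$ over $\Z_N$ we associate the Weyl operator
\[
W(z)=e^{i\hbar[c+ab(N+1)/2]}\,e^{i\hbar a\hat m}e^{i\hbar b\hat l}.
\]
It satisfies $W(z)^k=W(kz)$ and $W(z')W(z)=e^{i\hbar\{z,z'\}}W(z)W(z')$, where $\{z,z'\}=ab'-a'b$. For a function $\phi(m)=\sum_k\phi_ke^{i\hbar km}$ on $\Z_N$ we set $\phi(\hat z)=\sum_k\phi_kW(kz)$. Direct conjugation by the two factors of $U_0$ gives $U_0^{-t}\phi(\hat m)U_0^t=\phi(\hat m_t)$ and $U_0^{-t}\phi(\hat l)U_0^t=\phi(\hat l_t)$, where
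\begin{equation}
l_{t+1}=l_t+Km_t+k_1,\qquad m_{t+1}=m_t+Kl_{t+1}+k_2 , \label{map}
\end{equation}
with $m_0=m$ and $l_0=l$. Therefore
\begin{equation}
U^t=U_0^t\,\Pi_t,\qquad \Pi_t=\prod_{s=0}^{t-1}e^{-i\vartheta_2G(\hat l_{s+1})}\,e^{i\vartheta_1F(\hat m_s)}, \label{Pi}
\end{equation}
with later times on the left. Put $z_{2t}=l_t$ and $z_{2t+1}=m_t$. Then $z_j=q_jm+q_{j-1}l+\text{const}$, so that $\{z_i,z_j\}=\pm q_{i-j}$.

Two estimates, proved in the Appendix, will be needed. Let $\|\phi\|_V=\max|\phi|+\sum_m|\phi(m+1)-\phi(m)|$.

\medskip\noindent\textbf{Lemma 1.} \emph{If $\{z_i,z_j\}$ is congruent modulo $N$ to an integer of modulus at most $\gamma N$, with $0<\gamma\le1$, then}
\[
\big\|[\phi(\hat z_i),\chi(\hat z_j)]\big\|_2\le C\,\|\phi\|_V\|\chi\|_V\sqrt{\gamma\ln(e/\gamma)} .
\]

\noindent\textbf{Lemma 2.} \emph{For $z=am+bl+c$,}
\[
|\langle l|F(\hat z)|l\rangle|\le C\gcd(a,N)/N,\qquad |\langle m|F(\hat z)|m\rangle|\le C\gcd(b,N)/N .
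\]

\begin{center}
{\bf III. EXACT MOMENTUM-CURRENT DISTRIBUTION}
\end{center}

Let $n\ge3$ be odd and take $N=q_n$. Since $N\equiv1$ (mod $K$), the map (\ref{map}) has the fixed point
\[
m_*=k_1(N-1)/K,\qquad l_*=k_2(N-1)/K .
\]
We introduce the angles $u=Nw_1$ and $y=\hbar q_{n-1}(l-l_*)$. The first depends only on $w_1$ and the second only on $w_2$.

\medskip\noindent\textbf{Theorem 1.} \emph{Let $N=q_n$ with $n\ge3$ odd, let $f$ and $g$ be admissible, and suppose that $n,J\le K^{1/100}$. Then}
\begin{equation}
\Big\langle\Big|\frac{2n}{K}I(\mathbf w)-f(u+y)-f(u-y)\Big|^2\Big\rangle^{1/2}=O(K^{-1/100}). \label{T1}
\end{equation}
\emph{The law of $2nI/K$ is within $O(K^{-1/100})$, in the quadratic Wasserstein distance, of the law of $f(\xi)+f(\xi')$, where $\xi,\xi'$ are independent uniform angles. Moreover,}
\begin{equation}
(\Delta I)^2=\frac{D+O(K^{2-1/100})}{n^2},\qquad (\Delta v)^2=\frac{D+O(K^{2-1/100})}{n}. \label{var}
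\end{equation}

The condition on $n$ allows $K$ to grow as slowly as a power of $\ln(1/\hbar)$. We have not optimized the exponent.

\medskip\noindent\emph{Proof.} Set $R=\lfloor K^{1/100}\rfloor$ and $\epsilon=\sqrt{(\ln K)/K}$, so that $n,J\le R$.

\emph{Step 1: the period.} Modulo $N$ we have $q_{j+n}\equiv q_{n-1}q_j$, since both sides obey the same recurrence and agree at $j=0,1$. Also $q_{n-1}^2\equiv-1$, because $n$ is odd. Hence $q_{j+2n}\equiv-q_j$, and
\begin{equation}
m_{t+n}=2m_*-m_t,\qquad l_{t+n}=2l_*-l_t . \label{par}
\end{equation}
It follows that $U_0^{2n}$ commutes with all Weyl operators, and so is a scalar. It also follows that every $q_j$ is congruent to $0$ or to $\pm q_i$ with $i\le n-1$, and $q_{n-1}\le N/K$. Lemma 1 thus applies with $\gamma=1/K$ to \emph{all} pairs $z_i,z_j$. Each factor in (\ref{Pi}) is a function with $\|\cdot\|_V\le CJ$. In the norm $\|\cdot\|_2$, the commutator of two factors is therefore $O(J^2\epsilon)$, and that of a factor with any $F(\hat m_t)$ is $O(J\epsilon)$.

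Define
\[
Y_t=F(\hat m_t)+F(\hat m_{t+n}),\qquad Y_t'=G(\hat l_t)+G(\hat l_{t+n}),\qquad S=\sum_{t=0}^{n-1}Y_t .
\]
By (\ref{par}), $Y_t=F(\hat m_t)+F(2m_*-\hat m_t)$ is a function of $\hat m_t$ alone. By (\ref{adm}), its eigenvalues lie in $2\hbar m_*+(2\pi/J)\Z$. Consequently, shifting $\beta$ by a multiple of $J$ changes $e^{i\beta Y_t}$ only by a scalar. The same holds for $Y_t'$.

\emph{Step 2: reduction to $S$.} For $t<2n$ we have
\begin{equation}
U^{-t}F(\hat m)U^t=\Pi_t^{-1}F(\hat m_t)\Pi_t=F(\hat m_t)+O_2(nJ\epsilon), \label{eg}
\end{equation}
where $O_2$ denotes an error in the norm $\|\cdot\|_2$. The left side has the same projection as $F(\hat m)$. Applying $\cP$ and summing over $t$ gives
\begin{equation}
2n\,\cP F(\hat m)=\cP S+O_2(n^2J\epsilon). \label{red}
\end{equation}

\emph{Step 3: conservation of $S$.} For a positive integer $M$, the product $\Pi_{2nM}$ has $4nM$ unitary factors. Any reordering of them takes at most $(4nM)^2$ adjacent transpositions. Hence, for some real $\alpha$,
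\begin{equation}
e^{-i\alpha}U^{2nM}=\prod_{t=0}^{n-1}e^{iM\vartheta_1Y_t}\prod_{t=0}^{n-1}e^{-iM\vartheta_2Y_t'}+O_2(n^2M^2J^2\epsilon). \label{pow}
\end{equation}
We choose $M$ so that the first product is close to the identity and the second is much closer still. Let $\beta_i$ be the representative of $M\vartheta_i$ modulo $J$ of least modulus. By Dirichlet's pigeonhole argument, there is an $M\le R^{14}$ with
\[
|\beta_1|\le JR^{-4},\qquad |\beta_2|\le JR^{-10}.
\]
The numbers $\vartheta_i/J$ are independent and uniform modulo 1. The probability that some $M\le R^{14}$ gives both $|\beta_1|\le JR^{-8}$ and $|\beta_2|\le JR^{-10}$ is therefore at most $R^{14}\cdot2R^{-8}\cdot2R^{-10}=4R^{-4}$. Outside this exceptional set of $\theta$, our choice of $M$ has $|\beta_1|>JR^{-8}$.

By Step 1, we may replace $M\vartheta_i$ by $\beta_i$ in (\ref{pow}) at the cost of changing $\alpha$. Taylor expansion then gives
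\[
e^{-i\alpha}U^{2nM}=1+i\beta_1S+O_2\big(n^2\beta_1^2+n|\beta_2|+n^2M^2J^2\epsilon\big).
\]
The projection $1-\cP$ annihilates both the identity and $U^{2nM}$. Applying it and dividing by $|\beta_1|$, we obtain
\begin{equation}
\|S-\cP S\|_2\le C\,(R^{-1}+R^{39}\epsilon)\le C/R . \label{cons}
\end{equation}
This is the step at which a finite-time estimate becomes a statement about infinite time.

Equations (\ref{I}), (\ref{red}) and (\ref{cons}) give $\|2n\hat I/K-S\|_2=O(1/R)$ outside the exceptional set. On that set the same norm is $O(n)$, which contributes $O(n^2R^{-4})=O(R^{-2})$ to its mean square. Thus
\begin{equation}
\big\langle\|2n\hat I/K-S\|_2^2\big\rangle_\theta^{1/2}=O(1/R). \label{op}
\end{equation}

\emph{Step 4: diagonal elements.} We have $S=\sum_{t<2n}F(\hat m_t)$ and
\[
m_t-m_*=q_{2t+1}(m-m_*)+q_{2t}(l-l_*).
\]
For $2t+1=n$ and $2t+1=3n$, this reduces to $\pm q_{n-1}(l-l_*)$, so that $F(\hat m_t)$ is diagonal in the basis $|l\rangle$. For all other $t<2n$, $\gcd(q_{2t+1},N)=q_d$ with $d$ a proper divisor of $n$. Then $d\le n/3$ and $q_d/N\le K^{-2n/3}$. With $x_*=\hbar m_*$, Lemma 2 yields
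\begin{equation}
\langle l|S|l\rangle=f(x_*+y)+f(x_*-y)+O(nK^{-2n/3}). \label{diag}
\end{equation}
Since $q_{n-1}$ is invertible modulo $N$, the angle $y$ is uniform on $\hbar\Z_N$ for every $\theta$. Also $|x_*-u|=O(J/K)$. As $f$ has bounded variation, replacing $x_*$ by $u$ costs $O(\sqrt{J/K})$ in root mean square over $l$. Together with (\ref{op}) and the inequality $N^{-1}\sum_l|\langle l|A|l\rangle|^2\le\|A\|_2^2$, this proves (\ref{T1}).

\emph{Step 5: the law.} The angle $\xi=u+y$ is uniform and independent of $y$, and $2y$ is uniform on $\hbar\Z_N$ because $N$ is odd. Add to $u-y=\xi-2y$ an independent shift, uniform in $[0,\hbar)$. The result is a uniform angle $\xi'$ independent of $\xi$, and $f$ changes by $O(N^{-1/2})$ in root mean square. This proves the statement about the law. The first formula in (\ref{var}) follows from $K^2\cdot2\langle f^2\rangle/(4n^2)=D/n^2$.

For the second formula, Lemma 2 in the basis $|m\rangle$ gives $N^{-1}\tr[F(\hat m_s)F(\hat m_t)]=O(K^{-2n/3})$ unless $n$ divides $t-s$. Hence $\|S\|_2^2=n\|Y_0\|_2^2+O(n^2K^{-2n/3})$. Now $\|Y_0\|_2^2$ is the mean over $y$ of $[f(x_*+y)+f(x_*-y)]^2$, whose $\theta$-average is $2\langle f^2\rangle+O(1/R)$ as above. Insertion in (\ref{op}) completes the proof. $\square$

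\medskip
Step 4 shows where the reasoning behind (\ref{dana}) breaks down. Twice in each period, all $N$ lattice points representing $\psi_{\mathbf w}$ have the same position, so their kicks add coherently. Step 3 shows that diffraction never erases this imbalance.

For the sawtooth, $D=\pi^2K^2/6$ and the limit density is triangular:
\begin{equation}
\Gamma(I)=\frac{n}{\pi K}\Big(1-\frac{n|I|}{\pi K}\Big),\qquad |I|\le\frac{\pi K}{n}.
\end{equation}
For approximants of a profile $f_0$, with $J\to\infty$, the limit law of $2nI/K$ is that of $f_0(\xi)+f_0(\xi')$. The symmetric KHM of Ref.~\cite{dana} has $f_0=\sin x$. Its approximants give $I\simeq(K/n)\sin u\cos y$, with kurtosis $9/4$ in place of the Gaussian value 3.

Theorem 1 does not need sharp kinks. Convolve $f$ and $g$ with a smooth, even, nonnegative kernel of width $K^{-2}$. Each function has $O(J)$ jumps, and away from them $V$ and $T$ change only by constants. A fraction $O(1/K)$ of the sites is affected, so $U$ (up to a phase) and $f(\hat x)$ change by $O_2(K^{-1/2})$. Then $U^t$ changes by $O_2(tK^{-1/2})$, which is within the errors of (\ref{eg}) and (\ref{pow}). The theorem thus holds for these $C^\infty$ Hamiltonians as well, although we do not claim that they are hyperbolic.

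\begin{center}
{\bf IV. APPROXIMATING STATES AND THE CLASSICAL LIMIT AT FIXED $K$}
\end{center}

A state $\psi_{\mathbf w}$ can be truncated to its $2B+1$ central momentum components. It is proved in the Appendix of Ref.~\cite{dana} that the current $I_B$ of the truncated state is the convolution of $I$, in the variable $u$, with the Fej\'er kernel. In other words, the $j$th harmonic in $u$ is multiplied by $1-|j|/(2B+1)$ for $|j|\le2B$ and by zero otherwise. This operation contracts mean squares, so it can be applied to (\ref{T1}).

If $f=\sum_jf_je^{ijx}$, then $f(u+y)+f(u-y)=2\sum_jf_je^{iju}\cos jy$. The mean of $\cos^2jy$ is $1/2$ unless $N$ divides $j$, and those harmonics contribute only $O(N^{-2})$. Under the assumptions of Theorem 1 we obtain, uniformly in $B$,
\begin{equation}
(\Delta I_B)^2=\frac{K^2}{2n^2}\Big[\sum_{|j|\le2B}\Big(1-\frac{|j|}{2B+1}\Big)^2|f_j|^2+O(K^{-1/100})\Big]. \label{B}
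\end{equation}
The leading term grows monotonically with $B$, a behavior found numerically in Ref.~\cite{dana}. It vanishes for momentum states ($B=0$), even when $V$ is asymmetric. For approximants of $\sin x$, Eq.~(\ref{B}) gives $\Delta I_B/\Delta I\to2B/(2B+1)$. Three momentum components then already carry two thirds of the full effect.

We now keep the Hamiltonian fixed and let $\hbar\to0$. Suppose that $f$ and $g$ are admissible for $N_0=q_{n_0}$, with $n_0$ odd. If $n$ is an odd multiple of $n_0$, then $q_n$ is an odd multiple of $N_0$, and the same $f$ and $g$ are admissible for $N=q_n$. The points $(x_k,0)$, with $x_k=2\pi k/K$, are fixed on the torus. If $f(x_k)\ne0$, such a point is an unstable accelerator mode, gaining momentum $Kf(x_k)$ per kick.

\medskip\noindent\textbf{Theorem 2.} \emph{Fix $K,J,f,g$ as above. Suppose that $f$ is continuous and nonzero at $x_k$ for some $k\in J\Z$ with $|k|<K/2$. Let $N=q_n$, with $n\to\infty$ through the odd multiples of $n_0$.}

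(a) \emph{There are constants $c_1,c_2>0$, depending on the Hamiltonian, such that for large $n$}
\begin{equation}
\frac{c_1}{(\ln N)^7}\le(\Delta I)^2\le\frac{c_2}{\ln N}.
\end{equation}

(b) \emph{There are normalizable initial states whose infinite-time current tends to $Kf(x_k)/2$.}

\medskip
The sawtooth satisfies the assumptions for every even $K\ge4$, and part (b) then gives limiting currents up to $\pi(K/2-1)$. The factor $1/2$ has the same origin as the half-scarring of Ref.~\cite{fnd}. Here it holds on an open set of Bloch phases, which is what allows a normalizable state.

\medskip\noindent\emph{Proof.} Constants may now depend on the Hamiltonian. For a small fixed $\delta>0$, let $\Omega$ be the set of $\theta$ with
\[
k_1=k,\qquad k_2=0,\qquad \delta n^{-2}\le\vartheta_1\le2\delta n^{-2},\qquad |\vartheta_2|\le\delta^2n^{-3}.
\]
Its area is $2\delta^3K^{-2}n^{-5}$. On $\Omega$ we have $\|\Pi_t-1\|\le C\delta/n$ for $t\le2n$. Hence $\|2n\cP F(\hat m)-\cP S\|\le C\delta$, as in Step 2. Next, $U^{2n}$ is a scalar multiple of
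\[
\Pi_{2n}=1+i\vartheta_1S+O(n^2\vartheta_1^2+n|\vartheta_2|),
\]
where the error is in operator norm. As in Step 3, this gives $\|S-\cP S\|\le C\delta$. Therefore
\begin{equation}
\|2n\hat I/K-S\|\le C(\delta+n/N)\qquad\text{on }\Omega. \label{Om}
\end{equation}
Equation (\ref{diag}) did not require $K$ to be large, and $x_*\to x_k$. The mean square of $\langle l|S|l\rangle$ over $l$ thus tends to
\[
\frac1{2\pi}\int_{-\pi}^{\pi}[f(x_k+y)+f(x_k-y)]^2\,dy ,
\]
which is positive because the integrand is positive near $y=0$. For small enough $\delta$, the mean of $I^2$ over $l$ is then at least a positive constant times $n^{-2}$ throughout $\Omega$. Multiplication by the area of $\Omega$ gives the lower bound in (a). The upper bound follows from Theorem 3 below.

For (b), we show in the Appendix that a wave packet $\varphi$ of width $\sqrt N$, centered at $(m_*,0)$, satisfies
\begin{equation}
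\langle\varphi|S|\varphi\rangle/(2n)\to f(x_k)/2 . \label{half}
\end{equation}
Superpose these packets over $\theta\in\Omega$ with a smooth normalized amplitude. The resulting state is normalizable, and by (\ref{Om}) its current tends to $Kf(x_k)/2$. $\square$

\medskip
Finally, we bound the effect from above, with no arithmetic condition on $N$ beyond admissibility. Let $t_E$ be the largest integer with $q_{2t_E-2}\le N$. This is the Ehrenfest time, $t_E=\lambda^{-1}\ln N+O(1)$.

\medskip\noindent\textbf{Theorem 3.} \emph{For all odd $N$ and all admissible $f,g$,}
\begin{equation}
(\Delta I)^2\le(\Delta v)^2\le\frac{2D}{t_E}+\frac{CK^2}{t_E^2}. \label{up}
\end{equation}

The proof, given in the Appendix, adapts the time-averaging argument of quantum ergodicity \cite{zel,sch} to arbitrary Bloch phases. The bound applies to the current variance over any choice of orthonormal bases at fixed $\theta$. For $N=q_n$ one has $t_E=(n+1)/2$. By (\ref{var}), the bound on $(\Delta v)^2$ is then attained within a factor of 4 as $n\to\infty$.

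\begin{center}
{\bf V. CONCLUSIONS}
\end{center}

We have obtained the limit distribution of the infinite-time ratchet current over maximally uniform states for a class of deterministic, uniformly hyperbolic systems. The calculation uses no assumption of independence or of random-matrix behavior. The distribution reflects the shape of the force, and its variance is $D/n^2$, with $n$ logarithmic in $1/\hbar$. Full chaos and normal diffusion therefore imply neither a Gaussian law nor a variance of order $\hbar^2$. Within this class, the variance always vanishes in the classical limit at fixed $K$, but it may do so only logarithmically, and individual currents may remain finite.

These results have definite limits. The large currents are established for special values of $N$. Our approximants reproduce the force and velocity of a given KHM but not their derivatives, so the estimate (\ref{dana}) may well be correct for trigonometric KHMs and typical $N$. The exact law requires $K\to\infty$, and at fixed $K$ the power of $\ln N$ in the variance remains to be determined.

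\begin{center}
{\bf APPENDIX}
\end{center}

\emph{Admissible approximants.} Group the $N$ intervals into $J$ consecutive blocks of nearly equal length. On each block, let $\nu_m$ be the integer nearest to the block average of $J[f_0(x)-x]/(2\pi)$. This function has zero mean on $[-\pi,\pi)$, so $\sigma=\sum_m\nu_m$ satisfies $|\sigma|\le N/2$. Subtract $\mathrm{sgn}\,\sigma$ from $\nu_m$ on $|\sigma|$ consecutive intervals. The function (\ref{adm}) then has zero mean and lies within $O(1/J)$ of $f_0$. It has unit slope and at most $J+2$ jumps, each of size $O(1/J)$, so its variation is bounded. The constants depend only on the Lipschitz constant of $f_0$.

\medskip
\emph{Proof of Lemma 1.} Normalize $\|\phi\|_V=\|\chi\|_V=1$. Let $r$ be the residue of $\{z_i,z_j\}$ of least modulus. If $r=0$, the operators commute. Otherwise we may take $\gamma=|r|/N$, since the bound increases with $\gamma$. Each $W(z_i)$ is unitarily equivalent to $e^{i\hbar\hat m}$, so it has every $N$th root of unity as a simple eigenvalue.

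Summation by parts gives $|\chi_k|\le C/|k|$ for $0<|k|<N/2$. The harmonics with $|k|\ge1/(2\gamma)$ therefore contribute $O_2(\sqrt\gamma)$ to $\chi(\hat z_j)$, and hence to the commutator. The other harmonics contribute
\[
\sum_{|k|<1/(2\gamma)}\chi_k\,[\phi(\hat z_i)-\phi(\hat z_i+kr)]\,W(kz_j).
\]
These terms are mutually orthogonal, because they shift the eigenvalue of $\hat z_i$ by the distinct residues $\pm kr$. Furthermore,
\[
N^{-1}\sum_m|\phi(m)-\phi(m+kr)|^2\le2|k|\gamma .
\]
The squared norm of the sum is thus at most $C\gamma\sum_{1\le k<1/(2\gamma)}k^{-1}\le C\gamma\ln(e/\gamma)$. $\square$

\medskip
\emph{Proof of Lemma 2.} Let $d=\gcd(a,N)$. The element $\langle l|W(kz)|l\rangle$ vanishes unless $ka\equiv0$, that is, unless $k$ is a multiple of $N/d$. In that case it equals $e^{i\hbar k(bl+c)}$. So $\langle l|F(\hat z)|l\rangle$ is the mean of $F$ over the coset $bl+c+d\Z_N$. Compare each point of this coset with the block of $d$ consecutive points starting there. The coset mean then differs from the full mean, which is zero, by at most $\|F\|_Vd/N$. The second bound follows by exchanging $m$ and $l$. $\square$

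\medskip
\emph{Proof of Eq.~(\ref{half}).} Take $\varphi_s=\langle m_*+s|\varphi\rangle\propto\rho(s/\sqrt N)$, normalized, with $\rho$ real, smooth and of compact support. For $0\le t<2n$, let $i$ be the distance from $2t+1$ to $2n\Z$. By Step 1, and since $l_*=0$,
\[
m_t-m_*\equiv a(m-m_*)+bl,\qquad |a|=q_i,\qquad |b|=q_{i\pm1}.
\]
Here $b$ is even, because $i$ is odd. For a fixed integer $j\ne0$ this gives
\[
\langle\varphi|W\big(j(m_t-m_*)\big)|\varphi\rangle=e^{i\pi j^2ab/N}\sum_se^{i\hbar jas}\,\varphi_s\,\varphi_{s+jb}.
\]
If $i\le n/2-\sqrt n$, then $a,b=o(\sqrt N)$ and this expression tends to 1. If $n/2+\sqrt n\le i\le n-\sqrt n$, then $\sqrt N\ll|ja|\ll N$. The sequence $\varphi_s\varphi_{s+jb}$ has variation $O(N^{-1/2})$, so summation by parts bounds the expression by $C\sqrt N/|ja|\to0$. Both limits are uniform in $t$.

The distribution of $\hbar\hat m_t$ in the state $\varphi$ therefore tends to a point mass at $x_k$ in the first range, and to the uniform distribution in the second. The function $f$ is bounded, has finitely many jumps, and is continuous at $x_k$. Hence $\langle\varphi|F(\hat m_t)|\varphi\rangle$ tends to $f(x_k)$ in the first range and to $0$ in the second. Each range contains $n+O(\sqrt n)$ of the $2n$ times, which proves (\ref{half}). $\square$

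\medskip
\emph{Proof of Theorem 3.} Let $c_t=N^{-1}\tr[U^{-t}F(\hat m)U^tF(\hat m)]$. Averaging $U^{-t}F(\hat m)U^t$ over $0\le t<t_E$ does not change its projection, so
\[
\|\cP F(\hat m)\|_2^2\le\frac{c_0}{t_E}+\frac{2}{t_E^2}\sum_{t=1}^{t_E-1}(t_E-t)\,|c_t| .
\]
Since $F(m)$ is the mean of $f$ on the $m$th interval, $c_0\le\langle f^2\rangle$.

The factors of $\Pi_t$ are functions of $z_1,\dots,z_{2t}$, whose brackets with $m_t=z_{2t+1}$ are $\pm q_{2t},\dots,\pm q_1$. Use Lemma 1 with $\sqrt{\gamma\ln(e/\gamma)}\le C\gamma^{1/4}$, and sum the geometric series. This gives
\[
U^{-t}F(\hat m)U^t=F(\hat m_t)+O_2\big(J(q_{2t}/N)^{1/4}\big).
\]
By Lemma 2, $|N^{-1}\tr[F(\hat m_t)F(\hat m)]|\le Cq_{2t}/N$. Now $J\le K$ and $q_{2t}/N\le K^{-2(t_E-1-t)}$, so
\[
|c_t|\le C\min\big\{1,\;K^{1-(t_E-1-t)/2}\big\}.
\]
As $K\ge2$, the sum $\sum_t(t_E-t)|c_t|$ is bounded by a constant. Finally,
\[
\|\hat I\|_2^2=K^2\|\cP F(\hat m)\|_2^2+K^2\hbar^2\theta_1^2,
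\]
and $\hbar\le C/t_E$. This proves the bound (\ref{up}) for every $\theta$, and hence on average. $\square$

\begin{thebibliography}{99}

\bibitem{hr} H. Schanz, M.-F. Otto, R. Ketzmerick, and T. Dittrich, Phys. Rev. Lett. \textbf{87}, 070601 (2001); H. Schanz, T. Dittrich, and R. Ketzmerick, Phys. Rev. E \textbf{71}, 026228 (2005).

\bibitem{gb} J. Gong and P. Brumer, Phys. Rev. Lett. \textbf{97}, 240602 (2006).

\bibitem{exp} M. Sadgrove, M. Horikoshi, T. Sekimura, and K. Nakagawa, Phys. Rev. Lett. \textbf{99}, 043002 (2007); I. Dana, V. Ramareddy, I. Talukdar, and G. S. Summy, Phys. Rev. Lett. \textbf{100}, 024103 (2008).

\bibitem{dana} I. Dana, \emph{Statistical approach to quantum chaotic ratchets}, arXiv:1003.2995.

\bibitem{zak} J. Zak, Phys. Rev. Lett. \textbf{19}, 1385 (1967).

\bibitem{rev} I. Dana, \emph{Classical and quantum transport in one-dimensional periodically kicked systems}, arXiv:1310.7854.

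\bibitem{hb} J. H. Hannay and M. V. Berry, Physica D \textbf{1}, 267 (1980).

\bibitem{bdb} F. Bonechi and S. De Bi\`evre, Commun. Math. Phys. \textbf{211}, 659 (2000).

\bibitem{fnd} F. Faure, S. Nonnenmacher, and S. De Bi\`evre, Commun. Math. Phys. \textbf{239}, 449 (2003).

\bibitem{sch} R. Schubert, Ann. Henri Poincar\'e \textbf{9}, 1455 (2008).

\bibitem{recent} X. Han, \emph{Small scale quantum ergodicity in cat maps}, arXiv:2005.00648; R. Koirala, \emph{Equidistribution of eigenfunctions of quantum cat maps}, arXiv:2605.06569.

\bibitem{cm} J. R. Cary and J. D. Meiss, Phys. Rev. A \textbf{24}, 2664 (1981).

\bibitem{zel} S. Zelditch, Commun. Math. Phys. \textbf{160}, 81 (1994).

\end{thebibliography}

\end{document}
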